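\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{On Universal Point Sets of Size Fourteen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kobourov asked for the largest $n$ such that a single set of $n$ points in the
plane supports a plane straight-line embedding of every $n$-vertex planar graph.
Such sets are known to exist for $n\le10$, and known not to exist for $n=11$ and
for $n\ge15$. We show that none exists for $n=14$, the value that was once
reported to be the answer. Hence there is no $n$-universal point set of size $n$
for any $n\ge14$, not even for planar 3-trees. The proof is a covering argument
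that can be checked by hand. The cases $n=12$ and $n=13$ remain open.
\end{abstract}

\section{Introduction}

All embeddings in this paper are plane and straight-line. The vertices go to
distinct points of $\R^2$, the edges are segments, and two edges meet only in a
shared endpoint.

A point set is \emph{$n$-universal} if each planar graph with $n$ vertices can be
embedded with its vertices in the set. Grid drawings give such sets with $O(n^2)$
points~\cite{FPP,Schnyder}. Bannister et al.~\cite{BCDE} reduced the size to
$n^2/4-\Theta(n)$, and Gordon~\cite{Gordon} recently reduced it to $n^{1+o(1)}$.
From below, Scheucher, Schrezenmaier, and Steiner~\cite{SSS} improved Kurowski's
bound of $1.235n$ for large $n$~\cite{Kurowski} to $(1.293-o(1))n$.

These asymptotic results do not answer Kobourov's question~\cite{TOPP}, which
asks for the largest $n$ that admits an $n$-universal set of exactly $n$ points.
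Cardinal, Hoffmann, and Kusters~\cite{CHK} found such sets for all $n\le10$, and
they proved that for $n\ge15$ no set of $n$ points supports all planar 3-trees on
$n$ vertices. The case $n=11$ was excluded by an exhaustive search through order
types that took hundreds of CPU days~\cite{SSS}. This left $n=12,13,14$
undecided. We settle the largest of these cases.

\begin{theorem}\label{thm:main}
For every $n\ge14$ and every set $P$ of $n$ points in the plane, some planar
3-tree on $n$ vertices has no embedding on $P$. In particular, no $n$-universal
set of size $n$ exists for $n\ge14$.
\end{theorem}

As recounted in~\cite{CHK}, the Open Problems Project at one time reported that a
14-universal set of 14 points exists, but the report could not be substantiated.
Theorem~\ref{thm:main} shows that there is no such set.

\paragraph{Overview.}
We follow~\cite{CHK} in using planar 3-trees, and in using the rectilinear
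crossing number to limit the number of places where a $K_4$ can be drawn. The
counting argument given there shows that a 14-universal set of 14 points needs at
least $470$ quadruples in non-convex position. This is no contradiction, since
there can be $677$ of them.

We raise the requirement to $685$ by exploiting integrality. In
Section~\ref{sec:cover} we sort the quadruples by the numbers of points in their
four faces. The quadruples of each kind must solve a covering problem, and the
covering numbers satisfy a recursion that can be rounded up at every step. The
smallest instance is the observation from~\cite{CHK} that a triangle with two
interior points accommodates at most two of the three possible 3-trees. The
repeated rounding is in the spirit of Sch\"onheim's bound for covering
designs~\cite{Schonheim}. In Section~\ref{sec:fourteen} we evaluate the recursion
and prove Theorem~\ref{thm:main}. Section~\ref{sec:small} describes what is left
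open.

\section{Covering Planar 3-Trees}\label{sec:cover}

A \emph{planar 3-tree} is built from a triangle by repeatedly placing a new
vertex in a face and joining it to the three vertices of that face. We describe
such graphs by ordered ternary trees, which we call \emph{branches}. The set
$\B_0$ contains only the empty branch. For $s\ge1$, the set $\B_s$ of branches of
\emph{size} $s$ consists of all triples $(T',T'',T''')$ of branches whose sizes
add up to $s-1$.

Let $(u,v,w)$ be an ordered triangle in a graph. \emph{Planting} the empty branch
on it changes nothing. To plant $(T',T'',T''')$, add a new vertex $r$, the
\emph{root}, and join it to $u,v,w$. Then plant $T'$, $T''$, and $T'''$ on
$(r,v,w)$, $(u,r,w)$, and $(u,v,r)$, respectively. Planting a branch of size $s$
adds $s$ vertices, the \emph{vertices of the branch}. They induce a connected
subgraph when $s\ge1$, because the root is adjacent to the root of each nonempty
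sub-branch. Planting a branch on each of the four triangles of $K_4$ produces a
planar 3-tree.

A \emph{cell} consists of
\begin{itemize}
\item an ordered triple $(x,y,z)$ of points,
\item one of the two open regions $R$ into which the boundary of the triangle
  $xyz$ divides the plane, and
\item a finite set $Q\subset R$ such that $Q\cup\{x,y,z\}$ is in general
  position.
\end{itemize}
The region $R$ may be the unbounded one. The \emph{size} of the cell is $|Q|$.
Let $T$ be a branch, planted on a single triangle $(u,v,w)$. We say that $T$
\emph{fits} the cell if this graph has an embedding that sends $u,v,w$ to
$x,y,z$, respectively, and sends the vertices of $T$ onto $Q$. In that case $T$
and the cell have the same size.

Let $P$ be a point set in general position. Four points of $P$ form a
\emph{non-convex quadruple} if one of them lies inside the triangle spanned by
the others. This happens exactly when their six segments form a plane drawing of
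$K_4$. Each of the four faces of this drawing is bounded by a triangle. Once the
vertices of that triangle are ordered, the face and the points of $P$ in it form
a cell.

\begin{lemma}\label{lem:faces}
Let $G$ be obtained from $K_4$ by planting a possibly empty branch on each of its
four triangles. Suppose that $G$ is embedded on a set $P$ of $|V(G)|$ points in
general position. Then the $K_4$ is drawn on a non-convex quadruple, and each
branch fits the cell given by the face that its triangle bounds.
\end{lemma}
\begin{proof}
The $K_4$ is drawn without crossings, so its vertices form a non-convex
quadruple. The vertices of a nonempty branch induce a connected subgraph that is
disjoint from the $K_4$. They therefore lie in a single face of the $K_4$. The
root of the branch is adjacent to all three vertices of the triangle on which the
branch is planted. So all three lie on the boundary of that face, which is thus
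the face bounded by this triangle.

Different branches lie in different faces, and every point of $P$ is used. Hence
each branch, whether empty or not, occupies exactly the points of its own face.
\end{proof}

Consider a cell $C$ given by $(x,y,z)$, $R$, and $Q$. A point $q\in Q$
\emph{splits} $C$ if $\{x,y,z,q\}$ is a non-convex quadruple. The segments
$qx,qy,qz$ then cut $R$ into the three faces bounded by $(q,y,z)$, $(x,q,z)$, and
$(x,y,q)$. With the points of $Q$ that they contain, these faces form an ordered
triple of cells, whose sizes add up to $|Q|-1$. If $R$ is unbounded, then some
points of $Q$ may fail to split $C$.

\begin{corollary}\label{cor:split}
If a branch $(T',T'',T''')$ fits a cell $C$, then some point splits $C$ into
cells $(C',C'',C''')$ such that $T'$ fits $C'$, $T''$ fits $C''$, and $T'''$ fits
$C'''$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:faces} to the point set $Q\cup\{x,y,z\}$ and to the $K_4$
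formed by the triangle and the root. Its four triangles carry $T'$, $T''$,
$T'''$, and the empty branch.
\end{proof}

Let $L=(s_1,\dots,s_m)$ be a list of nonnegative integers. A \emph{box of shape}
$L$ is a list $(C_1,\dots,C_m)$ of cells in which $C_i$ has size $s_i$. No
geometric relation between these cells is required. The box \emph{covers} a list
of branches $(T_1,\dots,T_m)$ if $T_i$ fits $C_i$ for every $i$. Let $c(L)$ be
the least number of boxes of shape $L$ that together cover all of
$\B_{s_1}\times\dots\times\B_{s_m}$.

Every branch fits some cell, so $c(L)$ is a positive integer. For the empty list
we have $c()=1$. The value $c(L)$ does not depend on the order of the entries.
Deleting an entry cannot increase it, since we may delete the corresponding cell
from every box. In lower bounds we shall delete all entries equal to $0$ or $1$.

\begin{lemma}\label{lem:rec}
For every $s\ge1$ and every list $L$,
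\[
 s\cdot c(s,L)\ \ge\sum_{i+j+k=s-1}c(i,j,k,L),
\]
where the sum is over ordered triples of nonnegative integers.
\end{lemma}
\begin{proof}
Let $\F$ be a covering family of $c(s,L)$ boxes of shape $(s,L)$. For each box
$(C,C_1,\dots,C_m)$ in $\F$ and each point that splits $C$, say into
$(C',C'',C''')$, form the \emph{derived} box $(C',C'',C''',C_1,\dots,C_m)$. Since
$C$ has $s$ points, there are at most $s\,|\F|$ derived boxes. Each of them has
shape $(i,j,k,L)$ for exactly one triple with $i+j+k=s-1$.

Fix such a triple, and let $(T',T'',T''',T_1,\dots,T_m)$ be any list of branches
with sizes $(i,j,k,L)$. Some box of $\F$ covers
$((T',T'',T'''),T_1,\dots,T_m)$. By Corollary~\ref{cor:split}, one of the boxes
derived from it covers $(T',T'',T''',T_1,\dots,T_m)$, and this box necessarily
has shape $(i,j,k,L)$. So there are at least $c(i,j,k,L)$ derived boxes of that
shape. Summing over all triples gives the inequality.
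\end{proof}

We now connect these covering numbers to universal point sets. Let $P$ be a set
of $n$ points in general position. The \emph{profile} of a non-convex quadruple
of $P$ is the list $\lambda=(s_1,s_2,s_3,s_4)$ of the numbers of points of $P$ in
its four faces, including the unbounded face, sorted in nonincreasing order. Its
entries add up to $n-4$. Let $a(\lambda)$ be the number of permutations $\pi$ of
$\{1,2,3,4\}$ with $s_{\pi(i)}=s_i$ for all $i$.

\begin{lemma}\label{lem:demand}
Let $P$ be a set of $n\ge4$ points in general position on which every planar
3-tree with $n$ vertices can be embedded. Let $\lambda=(s_1,s_2,s_3,s_4)$ be any
nonincreasing list of nonnegative integers with sum $n-4$. Then $P$ has at least
$\lceil c(\lambda)/a(\lambda)\rceil$ non-convex quadruples with profile
$\lambda$.
\end{lemma}
\begin{proof}
Let $N$ be the number of non-convex quadruples with profile $\lambda$. Each of
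them has exactly $a(\lambda)$ orderings $(p_1,p_2,p_3,p_4)$ such that, for every
$i$, the face not incident to $p_i$ contains $s_i$ points. Such an ordering
defines a box $(C_1,C_2,C_3,C_4)$ of shape $\lambda$. Here $C_i$ is the face not
incident to $p_i$, with its three vertices ordered by increasing index. This
gives at most $a(\lambda)N$ boxes.

Take any $(T_1,T_2,T_3,T_4)\in\B_{s_1}\times\dots\times\B_{s_4}$. Start from a
$K_4$ on vertices $u_1,\dots,u_4$, and plant $T_i$ on the triangle that omits
$u_i$, ordered by increasing index. The result is a planar 3-tree with $n$
vertices, so it has an embedding on $P$. By Lemma~\ref{lem:faces}, the images of
$u_1,\dots,u_4$ form one of the orderings above, and its box covers
$(T_1,T_2,T_3,T_4)$. Hence $a(\lambda)N\ge c(\lambda)$, and $N$ is an integer.
\end{proof}

Without any rounding, Lemma~\ref{lem:rec} gives
$c(s_1,\dots,s_m)\ge\prod_i 2^{-s_i}\binom{2s_i}{s_i}$. Lemma~\ref{lem:demand}
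then asks for $2^{n-4}(n-3)/24$ non-convex quadruples in total, which is exactly
what the counting argument of~\cite{CHK} gives. All of our gain comes from the
rounding.

\section{Point Sets of Size Fourteen}\label{sec:fourteen}

We first write out Lemma~\ref{lem:rec} for $s\le10$. We group the triples
$(i,j,k)$ that are permutations of each other, and we delete entries $0$ and $1$.
For a fixed list $L$, abbreviate $[M]=c(M,L)$ and $[\,]=c(L)$. Then
\begin{align*}
2\,[2]&\ge3[\,],\\
3\,[3]&\ge3[2]+3[\,],\\
4\,[4]&\ge3[3]+6[2]+[\,],\\
5\,[5]&\ge3[4]+6[3]+3[2,2]+3[2],\\
6\,[6]&\ge3[5]+6[4]+6[3,2]+3[3]+3[2,2],\\
7\,[7]&\ge3[6]+6[5]+6[4,2]+3[4]+3[3,3]+6[3,2]+[2,2,2],\\
8\,[8]&\ge3[7]+6[6]+6[5,2]+3[5]+6[4,3]+6[4,2]+3[3,3]+3[3,2,2],\\
9\,[9]&\ge3[8]+6[7]+6[6,2]+3[6]+6[5,3]+6[5,2]+3[4,4]+6[4,3]\\
      &\qquad+3[4,2,2]+3[3,3,2],\\
10\,[10]&\ge3[9]+6[8]+6[7,2]+3[7]+6[6,3]+6[6,2]+6[5,4]+6[5,3]\\
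      &\qquad+3[5,2,2]+3[4,4]+6[4,3,2]+[3,3,3].
\end{align*}
As a check, the coefficients on the right of the inequality for $s$ add up to
$\binom{s+1}{2}$.

\begin{lemma}\label{lem:table}
For each shape in Table~\ref{tab:cover}, the value of $c$ is at least the number
in the last column.
\end{lemma}
\begin{proof}
Go through the rows from top to bottom, starting from $c()=1$. Each row names an
entry $s$ of the shape. Let $L$ consist of the other entries, and apply the
inequality for $s$. The third column lists lower bounds for the terms on its
right-hand side, in the order displayed above and with the coefficients included.
All of them come from earlier rows or from $c()=1$. Since $c$ is an integer, we
may divide the total by $s$ and round up. This gives the last column.
\end{proof}

\begin{table}[p]
\centering\small
\begin{tabular}{@{}lrlrr@{}}
\toprule
shape & $s$ & terms on the right-hand side & total & $c\ge$\\
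\midrule
$2$ & 2 & $3$ & 3 & 2\\
$3$ & 3 & $6+3$ & 9 & 3\\
$2,2$ & 2 & $6$ & 6 & 3\\
$4$ & 4 & $9+12+1$ & 22 & 6\\
$3,2$ & 3 & $9+6$ & 15 & 5\\
$5$ & 5 & $18+18+9+6$ & 51 & 11\\
\midrule
$2,2,2$ & 2 & $9$ & 9 & 5\\
$3,3$ & 3 & $15+9$ & 24 & 8\\
$4,2$ & 4 & $15+18+2$ & 35 & 9\\
$6$ & 6 & $33+36+30+9+9$ & 117 & 20\\
\midrule
$3,2,2$ & 3 & $15+9$ & 24 & 8\\
$4,3$ & 3 & $27+18$ & 45 & 15\\
$5,2$ & 5 & $27+30+15+9$ & 81 & 17\\
$7$ & 7 & $60+66+54+18+24+30+5$ & 257 & 37\\
\midrule
$2,2,2,2$ & 2 & $15$ & 15 & 8\\
$3,3,2$ & 3 & $24+15$ & 39 & 13\\
$4,2,2$ & 4 & $24+30+3$ & 57 & 15\\
$4,4$ & 4 & $45+54+6$ & 105 & 27\\
$5,3$ & 3 & $51+33$ & 84 & 28\\
$6,2$ & 6 & $51+54+48+15+15$ & 183 & 31\\
$8$ & 8 & $111+120+102+33+90+54+24+24$ & 558 & 70\\
\midrule
$3,2,2,2$ & 3 & $24+15$ & 39 & 13\\
$3,3,3$ & 3 & $39+24$ & 63 & 21\\
$4,3,2$ & 3 & $45+27$ & 72 & 24\\
$5,2,2$ & 5 & $45+48+24+15$ & 132 & 27\\
$5,4$ & 4 & $84+102+11$ & 197 & 50\\
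$6,3$ & 3 & $93+60$ & 153 & 51\\
$7,2$ & 7 & $93+102+90+27+39+48+8$ & 407 & 59\\
$9$ & 9 & $210+222+186+60+168+102+81+90+45+39$ & 1203 & 134\\
\midrule
$3,3,2,2$ & 3 & $39+24$ & 63 & 21\\
$4,2,2,2$ & 4 & $39+48+5$ & 92 & 23\\
$4,3,3$ & 3 & $72+45$ & 117 & 39\\
$4,4,2$ & 4 & $72+90+9$ & 171 & 43\\
$5,3,2$ & 3 & $81+51$ & 132 & 44\\
$5,5$ & 5 & $150+168+81+51$ & 450 & 90\\
$6,2,2$ & 6 & $81+90+78+24+24$ & 297 & 50\\
$6,4$ & 6 & $150+162+144+45+45$ & 546 & 91\\
$7,3$ & 3 & $177+111$ & 288 & 96\\
$8,2$ & 8 & $177+186+162+51+144+90+39+39$ & 888 & 111\\
$10$ & 10 & $402+420+354+111+306+186+300+168+81+81+144+21$ & 2574 & 258\\
\bottomrule
\end{tabular}
\caption{Lower bounds on the covering numbers.}\label{tab:cover}
\end{table}

\begin{lemma}\label{lem:685}
Let $P$ be a set of $14$ points in general position on which every planar 3-tree
with $14$ vertices can be embedded. Then $P$ has at least $685$ non-convex
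quadruples.
\end{lemma}
\begin{proof}
Table~\ref{tab:demand} lists the $23$ possible profiles $\lambda$. The bound on
$c(\lambda)$ is read from Table~\ref{tab:cover} after deleting the entries $0$
and $1$. By Lemma~\ref{lem:demand}, the last column is a lower bound on the
number of non-convex quadruples with that profile. Each quadruple has only one
profile, so these bounds can be added. Their sum is $476+209=685$.
\end{proof}

\begin{table}[htbp]
\centering\small
\begin{tabular}[t]{@{}lrrr@{}}
\toprule
$\lambda$ & $c(\lambda)\ge$ & $a(\lambda)$ & quadruples\\
\midrule
$10,0,0,0$ & 258 & 6 & 43\\
$9,1,0,0$ & 134 & 2 & 67\\
$8,2,0,0$ & 111 & 2 & 56\\
$8,1,1,0$ & 70 & 2 & 35\\
$7,3,0,0$ & 96 & 2 & 48\\
$7,2,1,0$ & 59 & 1 & 59\\
$7,1,1,1$ & 37 & 6 & 7\\
$6,4,0,0$ & 91 & 2 & 46\\
$6,3,1,0$ & 51 & 1 & 51\\
$6,2,2,0$ & 50 & 2 & 25\\
$6,2,1,1$ & 31 & 2 & 16\\
$5,5,0,0$ & 90 & 4 & 23\\
\midrule
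sum & & & 476\\
\bottomrule
\end{tabular}\qquad
\begin{tabular}[t]{@{}lrrr@{}}
\toprule
$\lambda$ & $c(\lambda)\ge$ & $a(\lambda)$ & quadruples\\
\midrule
$5,4,1,0$ & 50 & 1 & 50\\
$5,3,2,0$ & 44 & 1 & 44\\
$5,3,1,1$ & 28 & 2 & 14\\
$5,2,2,1$ & 27 & 2 & 14\\
$4,4,2,0$ & 43 & 2 & 22\\
$4,4,1,1$ & 27 & 4 & 7\\
$4,3,3,0$ & 39 & 2 & 20\\
$4,3,2,1$ & 24 & 1 & 24\\
$4,2,2,2$ & 23 & 6 & 4\\
$3,3,3,1$ & 21 & 6 & 4\\
$3,3,2,2$ & 21 & 4 & 6\\
 & & & \\
\midrule
sum & & & 209\\
\bottomrule
\end{tabular}
\caption{The number of non-convex quadruples required of each profile for
$n=14$.}\label{tab:demand}
\end{table}

It remains to bound the number of non-convex quadruples from above. The
rectilinear crossing number of $K_{14}$ is $324$~\cite{AK}, so there are at most
$\binom{14}{4}-324=677$ of them. To keep the proof free of computer search, we
derive a slightly weaker bound from two results on $j$-edges.

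Let $P$ be a set of $n$ points in general position, and let
$0\le j\le\lfloor(n-2)/2\rfloor$. A \emph{$j$-edge} is an unordered pair of
points of $P$ whose line has $j$ points of $P$ on one side and $n-2-j$ on the
other. Let $e_j$ be the number of $j$-edges, and put $E_k=e_0+\dots+e_k$. Part~(i)
below is due to Lov\'asz, Vesztergombi, Wagner, and Welzl~\cite{LVWW}, and we
state it in the form given in~\cite{AGOR}. Part~(ii) is due to Aichholzer,
Garc\'ia, Orden, and Ramos~\cite{AGOR}.

\begin{theorem}[\cite{LVWW,AGOR}]\label{thm:edges}
For every set of $n$ points in general position the following hold.
\begin{enumerate}
\item[(i)] The number of quadruples in convex position is
  $3\binom n4-\sum_j j(n-2-j)\,e_j$.
\item[(ii)] For $0\le k<\lfloor(n-2)/2\rfloor$ we have
  $E_k\ge3\binom{k+2}{2}+\sum_{j=\lfloor n/3\rfloor}^{k}(3j-n+3)$, where an empty
  sum is zero.
\end{enumerate}
\end{theorem}

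\begin{corollary}\label{cor:678}
A set of $14$ points in general position has at most $678$ non-convex quadruples.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:edges}(ii), the numbers $E_0,\dots,E_5$ are at least
$3,9,18,30,46,68$, respectively. Moreover $E_6=\binom{14}{2}=91$. Summation by
parts gives
\begin{align*}
\sum_{j=0}^{6}j(12-j)\,e_j&=36E_6-\sum_{k=0}^{5}(11-2k)E_k\\
&\le3276-(33+81+126+150+138+68)=2680.
\end{align*}
By Theorem~\ref{thm:edges}(i), at least $3003-2680=323$ of the $1001$ quadruples
are in convex position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n\ge15$ is the theorem of Cardinal, Hoffmann, and Kusters~\cite{CHK}
quoted in the introduction. Suppose that every planar 3-tree on $14$ vertices can
be embedded on a set $P$ of $14$ points. There are finitely many such graphs, and
an embedding stays plane when its vertices are moved sufficiently little. So we
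may assume that $P$ is in general position. Then $P$ has at least $685$
non-convex quadruples by Lemma~\ref{lem:685}, and at most $678$ by
Corollary~\ref{cor:678}. This is a contradiction.
\end{proof}

\section{Smaller Point Sets}\label{sec:small}

Table~\ref{tab:status} shows the present state of the problem. The answer to
Kobourov's question is $10$, $12$, or $13$.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}rcccccc@{}}
\toprule
$n$: & $\le10$ & $11$ & $12$ & $13$ & $14$ & $\ge15$\\
\midrule
set exists: & yes & no & ? & ? & no & no\\
reference: & \cite{CHK} & \cite{SSS} & & & Theorem~\ref{thm:main} & \cite{CHK}\\
\bottomrule
\end{tabular}
\caption{Existence of $n$-universal point sets of size $n$.}\label{tab:status}
\end{table}

We expect the answer to be $10$, but we have not been able to prove this, and our
argument does not reach the two remaining values. Lemma~\ref{lem:demand} and
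Table~\ref{tab:cover} require $139$ non-convex quadruples for $n=12$ and $312$
for $n=13$. The rectilinear crossing numbers of $K_{12}$ and $K_{13}$ are $153$
and $229$~\cite{AK}, so up to $342$ and $486$ such quadruples are available. Our
count treats all cells as independent of one another. Closing these gaps will
probably require using the fact that they come from a single point set.

\end{document}
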